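\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{The Faces of the Multiplihedra from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers \theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LW}{LW\mathcal{U}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
We give a short proof of Forcey's theorem that an explicit convex hull, with one point for each
binary painted tree, is combinatorially equivalent to the multiplihedron of Iwase and Mimura and is
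homeomorphic to the space of level trees of Boardman and Vogt. We extend Forcey's formula to all
painted trees, after which the entire face poset is read off from the case of equality in one
inequality. The same coordinates identify the space of level trees with a star-shaped ball. The
proof uses no induction on polytopes and no earlier realization of the associahedra.
\end{abstract}

\maketitle

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=.75]
\draw[dashed] (-1,0)--(4,0) node[right]{\small height $0$};
\draw (0,2)--(.5,1)--(1,2) (.5,1)--(.5,0) (2,2)--(2,0) (3,2)--(3,0);
\draw[line width=2.2pt] (.5,0)--(1.5,-2)--(2.5,-1) (2,0)--(2.5,-1)--(3,0) (1.5,-2)--(1.5,-2.8);
\foreach \x/\y in {.5/1,.5/0,2/0,3/0,2.5/-1,1.5/-2}
  \node[circle,fill,inner sep=2pt] at (\x,\y) {};
\node[left=3pt] at (.5,1) {\small $1$};
\node[left=3pt] at (1.5,-2) {\small $-2$};
\node[right=3pt] at (2.5,-1) {\small $-1$};
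\end{tikzpicture}
\caption{The vector $(1,-2,-1)$, read as a list of heights, draws a painted tree.}
\label{fig}
\end{figure}

\tableofcontents

\section{Introduction}

Stasheff's associahedron $\K(n)$ has one face for each planar tree with $n$ leaves, and so organizes
the ways of multiplying $n$ elements when associativity holds only up to homotopy \cite{Sta}. Maps
which respect such a multiplication up to homotopy call for a second family of complexes, the
multiplihedra $\J(n)$, whose first members appear in \cite{Sta2}. Two complete descriptions
followed. Boardman and Vogt used spaces of two-colored trees with lengths on their edges \cite{BV},
while Iwase and Mimura built $CW$-complexes whose facets are products of smaller associahedra and
multiplihedra \cite{IM}.

Forcey showed that one convex polytope realizes both descriptions \cite{For}. He found its vertices
by multiplying some of Loday's coordinates for the associahedron \cite{Lod} by a constant
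$q\in(0,1)$. His proof establishes two families of bounding hyperplanes case by case, and then
recognizes the facets by an induction on weighted trees which rests on Loday's theorem. For the
space of trees he gives two arguments, one through the quilted disks of Mau and Woodward \cite{MW}
and one by repeated use of the Alexander trick.

There are now several other routes to a convex multiplihedron. It arises from toric geometry
\cite{MW}, as a graph multiplihedron \cite{DF}, as a shuffle of deformed permutahedra \cite{CP}, and
as a secondary polytope \cite{KP}. The work closest to ours is that of Ardila and Doker \cite{AD}.
They lift Postnikov's Minkowski sums of simplices \cite{Pos}, among them the associahedron, by one
dimension. Working with general building sets, they attach a painted forest to each linear
functional. They then check in turn that the forest determines the face, that every forest occurs,
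and that the two partial orders agree. Laplante-Anfossi and Mazuir relate this polytope to Forcey's
by a projection \cite{LM}.

Our aim is a shorter proof of the whole of Forcey's theorem, for his own points and for every $q$.
Several ingredients are borrowed. Our sum over pairs of leaves is Postnikov's decomposition in
another form, and the bound in Lemma~\ref{key} is the support function of the projected
Ardila--Doker polytope. The tree which we attach to a vector is the Cartesian tree of Vuillemin
\cite{Vui}, with ties allowed. Painting such a tree up to a threshold is done in \cite{AD}, and the
resulting cones are described in \cite{CP}; see also \cite{KP}. We prove what we need of all this.

The savings come from two steps which, to our knowledge, are new. First, we assign a point to
\emph{every} painted tree, binary or not, in such a way that a functional is minimized at the point
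of $S$ exactly when $S$ refines the tree of the functional. This one statement yields the vertices,
the faces and their inclusions together. There are no facets to recognize, no covering relations to
list, and no second polytope to compare with Forcey's. Second, we divide each edge length of a level
tree by the number of leaves above that edge. Forcey's equations then say that the paint stops at
the same height on every branch, which is the condition used in \cite{MW}. So a level tree is just a
linear functional, and the homeomorphism is a radial rescaling.

Section~\ref{faces} recalls painted trees and the complex $\J(n)$. Section~\ref{points} defines the
points and states the theorem. Section~\ref{spaces} introduces heights and uses them to describe the
space of level trees. Section~\ref{proofsec} proves the inequality and deduces the theorem.

\section{Faces of the multiplihedra}\label{faces}

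Our trees are planar and rooted, with the root at the bottom and the leaves numbered $0,\dots,n-1$
from the left. A \emph{node} is a vertex other than the root or a leaf, and an \emph{interior edge}
joins two nodes. Each node has one edge below it; its other edges are its \emph{branches}. One part
of a tree is \emph{above} another if its path to the root passes through the other.

\begin{definition}
A \emph{painted tree} is a tree in which some edges are painted, including the root edge but no leaf
edge, so that every node is of one of three kinds:
\begin{itemize}
\item an \emph{unpainted node} has at least two branches, and none of its edges is painted;
\item a \emph{painted node} has at least two branches, and all of its edges are painted;
\item a \emph{transition node} has at least one branch, and only its lower edge is painted.
\end{itemize}
The tree is \emph{binary} if every node has the least number of branches allowed for its kind. The
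\emph{painted corolla} is the painted tree with just one node. For painted trees $S$ and $T$ we
write $S\le T$, and say that $S$ \emph{refines} $T$, if collapsing some set of interior edges of $S$
produces $T$.
\end{definition}

Each path from a leaf to the root meets exactly one transition node, at the place where the color
changes. In particular a collapse $S\le T$ carries transition nodes to transition nodes.

The minimal painted trees are the binary ones. Indeed, a node with a branch to spare can be split by
moving two adjacent branches onto a new node. Conversely, a node formed by merging several nodes has
a branch to spare. It has at least two branches, since transition nodes are never adjacent, and it
has at least three if no transition node took part.

Two sorts of tree index the facets. A \emph{lower tree} $l(k,s)$, with $2\le s\le n$, is made by
grafting an unpainted corolla with $s$ leaves onto leaf $k-1$ of the painted corolla with $n-s+1$
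leaves. An \emph{upper tree} $u(d;r_1,\dots,r_d)$, with $d\ge2$ and $r_1+\dots+r_d=n$, consists of a
painted node whose $d$ branches carry painted corollas with $r_1,\dots,r_d$ leaves. We take the
complex of Iwase and Mimura in the recursive form used in \cite[Section 2]{For}.

\begin{definition}
The complex $\J(n)$ has a single top cell, labeled by the painted corolla with $n$ leaves. For $n=1$
it is a point. For $n\ge2$ it is the cone on a boundary assembled from a facet
$\J(n-s+1)\times\K(s)$ for each lower tree and a facet $\K(d)\times\J(r_1)\times\dots\times\J(r_d)$
for each upper tree. A cell of a facet is a product of cells, and is labeled by grafting their trees
together in the pattern of the lower or upper tree, the tree from $\K(d)$ being entirely painted.
Cells with equal labels are identified.
\end{definition}

To refine a lower or upper tree is to refine each of its nodes independently, which is what this
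grafting does. Moreover every painted tree other than the corolla refines a lower or upper tree:
collapse all interior edges except the one below some unpainted node or, if there is no such node,
all except the branches of the lowest node. Thus the definition says that \emph{the face poset of
$\J(n)$ is the poset of painted trees with $n$ leaves.} Here and below, faces are nonempty.

\section{A point for every painted tree}\label{points}

Fix $q\in(0,1)$ and positive real weights $w_0,\dots,w_{n-1}$ for the leaves. The main case is
$w_0=\dots=w_{n-1}=1$. Our argument has no need of other weights, but they are treated in
\cite[Section 6]{For} and cost nothing to include. For a node $v$ put
$$
\kappa(v)=\begin{cases}
q&\text{if $v$ is unpainted,}\\
(1+q)/2&\text{if $v$ is a transition node,}\\
1&\text{if $v$ is painted.}
\end{cases}
$$

For leaves $a<b$ of a painted tree, let $a\wedge b$ be the node where their paths to the root join.
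For $1\le i\le n-1$, the \emph{gap} $i$ lies between leaves $i-1$ and $i$, and we say that it is
\emph{caught} by the node $v_i=(i-1)\wedge i$. Every node catches a gap except the \emph{bivalent}
ones, that is, the transition nodes with one branch. The leaves $a,\dots,b$ all lie above
$a\wedge b$, though not all on the same branch. Therefore
\begin{equation}\label{meet}
\text{each of $v_{a+1},\dots,v_b$ is equal to or above $a\wedge b$,}
\end{equation}
and the set of gaps
$$
G(a,b)=\{\,i : a<i\le b,\ v_i=a\wedge b\,\}
$$
is nonempty.

\begin{definition}\label{M}
Let $\mathbf e_1,\dots,\mathbf e_{n-1}$ be the standard basis of $\R^{n-1}$. The point of a painted
tree $T$ with $n$ leaves is
$$
M_q(T)=\sum_{0\le a<b\le n-1}\ \frac{w_aw_b}{|G(a,b)|}\sum_{i\in G(a,b)}\kappa(v_i)\,\mathbf e_i .
$$
\end{definition}

In a binary tree $t$ each set $G(a,b)$ has one element. That element is $i$ exactly when $a$ is above
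the left branch of $v_i$ and $b$ is above the right branch. If $L_i$ and $R_i$ are the total weights
above these two branches, then the $i^{th}$ coordinate of $M_q(t)$ is therefore $qL_iR_i$ when $v_i$
is unpainted and $L_iR_i$ when $v_i$ is painted. These are Forcey's points. For instance, with unit
weights the tree of Figure~\ref{fig} gives $(q,4,1)$.

\begin{theorem}[Forcey \cite{For}]\label{main}
Let $P$ be the convex hull of the points $M_q(t)$, where $t$ runs over the binary painted trees with
$n$ leaves. These points are distinct and are the vertices of $P$, and
$$
T\longmapsto\conv\{M_q(t): t\text{ binary},\ t\le T\}
$$
is an isomorphism from the poset of painted trees with $n$ leaves to the face poset of $P$. Thus $P$
is combinatorially equivalent to $\J(n)$. Furthermore $P$ is homeomorphic to the space $\LW(n)$ of
level trees.
\end{theorem}

The space $\LW(n)$ is recalled in Definition~\ref{level}, and the theorem is proved in
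Section~\ref{proofsec}. For $n=1$ all three spaces are points, so from now on $n\ge2$.

\begin{example}
There are thirteen painted trees with three leaves. With unit weights the six binary trees give
$$
(1,2),\quad(2,1),\quad(2,q),\quad(2q,q),\quad(q,2q),\quad(q,2).
$$
The three lower and three upper trees give the midpoints of the sides of this hexagon, and the
painted corolla gives $\frac34(1+q,1+q)$. Here is the picture for $q=\frac12$.
$$
\begin{tikzpicture}[scale=2]
\draw (1,2)--(2,1)--(2,.5)--(1,.5)--(.5,1)--(.5,2)--cycle;
\foreach \x/\y in {1/2,2/1,2/.5,1/.5,.5/1,.5/2} \fill (\x,\y) circle (1.2pt);
\foreach \x/\y in {1.5/1.5,2/.75,1.5/.5,.75/.75,.5/1.5,.75/2,1.125/1.125}
  \draw[fill=white] (\x,\y) circle (1.2pt);
\node[above right] at (1.5,1.5) {\scriptsize $u(3;1,1,1)$};
\node[right=2pt] at (2,.75) {\scriptsize $u(2;1,2)$};
\node[below=2pt] at (1.5,.5) {\scriptsize $l(2,2)$};
\node[below left] at (.75,.75) {\scriptsize $l(1,3)$};
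\node[left=2pt] at (.5,1.5) {\scriptsize $l(1,2)$};
\node[above=2pt] at (.75,2) {\scriptsize $u(2;2,1)$};
\end{tikzpicture}
$$
\end{example}

\section{Heights and spaces of level trees}\label{spaces}

\begin{definition}
A \emph{height function} on a painted tree $T$ is a real function $h$ on the nodes which vanishes at
the transition nodes and weakly increases as we move up the tree. The \emph{rise} $\delta(e)\ge0$ of
an interior edge $e$ is the difference of the heights of its ends, and $h$ is \emph{strict} if every
rise is positive. The \emph{vector} of $h$ is $(h(v_1),\dots,h(v_{n-1}))$. We write
$C(T)\subseteq\R^{n-1}$ for the set of vectors of height functions on $T$.
\end{definition}

Notice that $h\ge0$ at unpainted nodes and $h\le0$ at painted nodes. Since bivalent nodes have height
zero, $h$ is determined by its vector, and $C(T)$ is a closed cone on which the rises are linear
functions. It is convenient to give the root height $-\infty$ and the leaves height $+\infty$.

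\begin{lemma}\label{tree}
\textup{(a)} Each $c\in\R^{n-1}$ is the vector of a strict height function on exactly one painted
tree $T(c)$. Every painted tree with $n$ leaves occurs as some $T(c)$.

\textup{(b)} We have $c\in C(S)$ if and only if $S\le T(c)$. In that case $T(c)$, with its heights,
is obtained from $S$ by collapsing the edges of rise zero.
\end{lemma}

\begin{proof}
(a) First disregard paint and bivalent nodes, and look for a tree whose heights $h(v_i)=c_i$ strictly
increase upward. Its lowest node must catch exactly those gaps at which $c$ is least. These gaps cut
the leaves into blocks, one for each branch, and the same rule applies within each block of two or
more leaves. This constructs such a tree and shows that it is unique. There is then exactly one way
to supply the bivalent nodes and the paint, as in Figure~\ref{fig}: insert a node of height zero in
each edge which runs from a negative to a positive height, and paint everything below height zero.

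Every painted tree has a strict height function. For example, let $h(v)$ be $1/p$, $0$ or $-p$ at an
unpainted, transition or painted node respectively, where $p$ is the number of leaves above $v$.

(b) If $S\le T(c)$, give each node of $S$ the height of its image in $T(c)$. This is a height
function with vector $c$. Conversely, take a height function on $S$ with vector $c$ and collapse the
edges of rise zero. The heights now increase strictly and still have vector $c$. Painted edges still
have both ends at height $\le0$, and unpainted edges have both ends at height $\ge0$. So the nodes of
positive, zero and negative height are colored as unpainted, transition and painted nodes
respectively. Those of nonzero height still have at least two branches. The result is thus a painted
tree with a strict height function, and by (a) it is $T(c)$.
\end{proof}

We turn to the level trees of Boardman and Vogt, in the form specified in \cite[Section 5]{For}. Let
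$p(e)$ be the number of leaves above an edge $e$. When the interior edges have lengths $\ell(e)$ and
$e$ is a painted interior edge, let $\sigma(e)$ be the total length of $e$ and of all painted edges
above it.

\begin{definition}\label{level}
For a binary painted tree $t$, let $W(t)$ be the space of assignments of lengths $\ell(e)\in[0,1]$ to
its interior edges such that
\begin{equation}\label{lev}
\frac{\sigma(e)}{p(e)}=\frac{\sigma(e')}{p(e')}
\quad\text{whenever $e,e'$ are the two branches of a painted node.}
\end{equation}
The space $\LW(n)$ is the quotient of the disjoint union of the $W(t)$, over binary painted trees
with $n$ leaves, in which two points are identified if collapsing their edges of length zero gives
the same painted tree with the same lengths.
\end{definition}

\begin{lemma}\label{lengths}
For a binary painted tree $t$, the formula $\ell(e)=p(e)\delta(e)$ defines a linear bijection from
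$C(t)$ to the cone of nonnegative solutions of \eqref{lev}.
\end{lemma}

\begin{proof}
Start with a height function $h$, and let $e$ be a branch of a painted node $v$. The sum $\sigma(e)$
counts the rise of each of its edges once for every leaf above that edge. On the path from $v$ to any
one of the $p(e)$ leaves above $e$, the painted rises add up to $-h(v)$. Hence
$\sigma(e)=-p(e)h(v)$, which gives \eqref{lev}. The map is injective because the rises determine $h$.

Now start with a nonnegative solution $\ell$. Put $h=0$ at transition nodes, and put
$h(v)=-\sigma(e)/p(e)$ at a painted node $v$, where $e$ is either branch. If $v'$ is the upper end of
$e$, then
$$
\sigma(e)-\ell(e)=-p(e)h(v').
$$
Indeed both sides vanish if $v'$ is a transition node, and otherwise both equal the sum of $\sigma$
over the two branches of $v'$. So $\ell(e)=p(e)(h(v')-h(v))$, as required. Finally, define $h$ at the
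unpainted nodes by climbing from the transition nodes with rises $\ell(e)/p(e)$.
\end{proof}

\begin{lemma}\label{ball}
There is a homeomorphism from $\LW(n)$ to the closed unit ball of $\R^{n-1}$.
\end{lemma}

\begin{proof}
Give the interior edges of $T(c)$ the lengths $p(e)\delta(e)$, and let $N(c)$ be the greatest of
these. There is no interior edge only when $c=0$, and we put $N(0)=0$. Thus $N(c)>0$ for $c\ne0$, and
$N(\lambda c)=\lambda N(c)$ for $\lambda\ge0$. By Lemma~\ref{tree}(b) the finitely many closed cones
$C(t)$, for $t$ binary, cover $\R^{n-1}$, and on each of them $N$ is the maximum of the linear
functions $p(e)\delta(e)$ given by the interior edges of $t$. So $N$ is continuous, and the radial
map $c\mapsto N(c)\,c/|c|$, with $0\mapsto0$, is a homeomorphism from $B=\{c:N(c)\le1\}$ to the unit
ball.

Lemma~\ref{lengths} identifies $W(t)$ with $B\cap C(t)$, so we have a continuous surjection from the
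disjoint union of the $W(t)$ to $B$. By Lemma~\ref{tree}(b), a point with image $c$ collapses to
$T(c)$ with the lengths just described. That tree and its lengths in turn determine the heights, and
hence $c$. The fibers of our surjection are therefore exactly the classes identified in
Definition~\ref{level}. The induced map $\LW(n)\to B$ is a continuous bijection from a compact space
to a Hausdorff space, and so is a homeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

We now read $c\in\R^{n-1}$ as a linear functional. Let $\varphi(x)=\min(x,qx)$, a strictly increasing
function of $x\in\R$, and put
$$
m_{ab}=\min(c_{a+1},\dots,c_b),\qquad
\mu(c)=\sum_{0\le a<b\le n-1}w_aw_b\,\varphi(m_{ab}).
$$

\begin{lemma}\label{key}
For every painted tree $S$ with $n$ leaves we have $c\cdot M_q(S)\ge\mu(c)$, with equality if and
only if $S\le T(c)$.
\end{lemma}

\begin{proof}
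Since $q\le\kappa\le1$, for all leaves $a<b$ of $S$ and all $i\in G(a,b)$ we have
\begin{equation}\label{ineq}
\kappa(v_i)\,c_i\ \ge\ \varphi(c_i)\ \ge\ \varphi(m_{ab}).
\end{equation}
Average over $i\in G(a,b)$, multiply by $w_aw_b$, and sum over $a<b$. The result is
$c\cdot M_q(S)\ge\mu(c)$. Every gap occurs in \eqref{ineq}, since $i\in G(i-1,i)$. So equality holds
if and only if
\begin{enumerate}
\item[(A)] $c_i\ge0$, $c_i=0$ or $c_i\le0$ according as $v_i$ is an unpainted, transition or painted
node, and
\item[(B)] $c_i=m_{ab}$ whenever $i\in G(a,b)$.
\end{enumerate}
By Lemma~\ref{tree}(b) it remains to see that (A) and (B) together say that $c\in C(S)$.

The vector of a height function satisfies (A), and it satisfies (B) by \eqref{meet}. Conversely,
assume (A) and (B). If $v_j$ is equal to or above $v_i$, then (B), applied to the leftmost and
rightmost leaves above $v_i$, gives $c_i\le c_j$. Hence $h(v_i)=c_i$ is well defined and weakly
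increases upward. By (A), setting $h=0$ at the bivalent nodes completes it to a height function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q$ be the convex hull of the points $M_q(S)$ for \emph{all} painted trees $S$ with $n$ leaves,
and let $F(T)=\conv\{M_q(S):S\le T\}$. By Lemma~\ref{key} the minimum of $c$ on $Q$ is $\mu(c)$, and
the face on which it is attained contains $M_q(S)$ exactly when $S\le T(c)$. That face is therefore
$F(T(c))$. Every face of $Q$ comes from some $c$, and by Lemma~\ref{tree}(a) so does every painted
tree. So $F$ maps the painted trees onto the faces of $Q$, and
$$
S\le T\ \Longrightarrow\ F(S)\subseteq F(T)\ \Longrightarrow\ M_q(S)\in F(T)\ \Longrightarrow\ S\le T.
$$
Thus $F$ is an isomorphism of posets.

Minimal elements correspond under $F$, so the points $M_q(t)$ for binary $t$ are distinct and are the
vertices of $Q$. Hence $Q=P$, and the vertices of $F(T)$ are the $M_q(t)$ with $t\le T$. This proves
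the combinatorial assertions.

Finally, if $c$ is constant on $P$ then $F(T(c))=P$, so $T(c)$ is the painted corolla and $c=0$.
Therefore $P$ is a convex polytope of dimension $n-1$. It is homeomorphic to the closed unit ball of
$\R^{n-1}$, and by Lemma~\ref{ball} to $\LW(n)$.
\end{proof}

\begin{remark}
The bounding hyperplanes of \cite[Section 6]{For} are two special cases of Lemma~\ref{key}. For
$c=\mathbf e_k+\dots+\mathbf e_{k+s-2}$ the tree $T(c)$ is $l(k,s)$, and we obtain the lower facet
inequality
$$
x_k+\dots+x_{k+s-2}\ \ge\ q\sum_{k-1\le a<b\le k+s-2}w_aw_b .
$$
For $c=-(\mathbf e_{r_1}+\mathbf e_{r_1+r_2}+\dots+\mathbf e_{r_1+\dots+r_{d-1}})$ the tree $T(c)$ is
$u(d;r_1,\dots,r_d)$, and we obtain the upper facet inequality
$$
x_{r_1}+x_{r_1+r_2}+\dots+x_{r_1+\dots+r_{d-1}}\ \le\ \sum w_aw_b ,
$$
where the sum is over the pairs of leaves $a<b$ lying above different branches of the painted node.
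\end{remark}

\end{document}
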